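# The affine isoperimetric inequality and a Blaschke–Groemer theorem on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Besau and Werner that caps uniquely maximize the floating area among spherical convex bodies of given volume. The result holds in all dimensions and for all $L_p$-floating areas with $p\ge1$. We then prove that, once $N$ exceeds a threshold depending only on the dimension and the volume, caps uniquely minimize the expected volume of the convex hull of $N$ random points. In hyperbolic space we prove the sharp isoperimetric inequality for the curvature integral generated by dual floating bodies.

## 1. Introduction

Let $d\ge2$. A *convex body* in $\mathbb S^d$ is the intersection of $\mathbb S^d$ with a closed convex cone that has interior points and is not $\mathbb R^{d+1}$. It is *proper* if it lies in an open hemisphere. For a convex body $K$ in $\mathbb S^d$ or $\mathbb H^d$, let $B_K$ be a geodesic ball of the same volume, and put
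$$\Omega_p(K)=\int_{\partial K}H^{p/(d+p)}\,dA,\qquad \Omega=\Omega_1,$$
where $H$ is the generalized Gauss–Kronecker curvature.

The *floating area* $\Omega$ is the volume derivative of the floating body [BW16]. It is the non-Euclidean analogue of affine surface area. The functional $\Omega_{-d/(d+2)}$ is the volume derivative of the floating body conjugated by duality [BW23]. In [BW23], Besau and Werner single out isoperimetric inequalities and stochastic geometry as the expected applications of these curvature measures.

### The affine isoperimetric inequality

Besau and Werner conjectured that caps are the only maximizers of $\Omega$ at fixed volume [BW16, Conjecture 7.5]. They extended the conjecture to all $p\ge1$ in [BW24]. Two cases were known.

* Basit, Hoehner, Lángi and Ledford [BHLL] proved it for $p=1$ and smooth centrally symmetric bodies in $\mathbb S^2$.
* Besau and Werner [BW24] proved it for $d\ge3$ under a containment condition. The body must lie in the cap of radius $\arctan\sqrt{d(d-2)}$ about a distinguished centre, or contain the cap of radius $\arctan\sqrt d$ about it. For $p>1$ it must also be of class $C^2_+$.

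**Theorem A.** *For every proper convex body $K\subset\mathbb S^d$ and every $p\ge1$,*
$$\Omega_p(K)\le\Omega_p(B_K),$$
*with equality if and only if $K$ is a cap.*

### Random polytopes

Let $P_N(K)$ be the convex hull of $N$ independent uniform points in $K$. In $\mathbb R^d$, the theorem of Blaschke and Groemer [Gr] says that ellipsoids minimize $\mathbb E\operatorname{vol}P_N(K)$ at fixed volume. On the sphere, Hack and Pivovarov [HP] proved the corresponding statement for the spherical mean width of $P_N(K)$. We know of no such result for its volume.

Write $F_N(K)=\operatorname{vol}K-\mathbb E\operatorname{vol}P_N(K)$. Besau, Ludwig and Werner [BLW], building on [BFH], showed that every proper spherical convex body satisfies
$$\lim_{N\to\infty}N^{2/(d+1)}F_N(K)=\beta_d(\operatorname{vol}K)^{2/(d+1)}\,\Omega(K),\tag{1.1}$$
where $\beta_d>0$ depends only on $d$.

**Theorem B.** *Let $0<v<\frac12\operatorname{vol}\mathbb S^d$. There is $N_0=N_0(d,v)$ such that, for all $N\ge N_0$ and all convex bodies $K\subset\mathbb S^d$ of volume $v$,*
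$$\mathbb E\operatorname{vol}P_N(K)\ \ge\ \mathbb E\operatorname{vol}P_N(B_K),$$
*with equality if and only if $K$ is a cap.*

By Efron's identity, caps then also uniquely maximize the expected number of vertices of $P_{N+1}(K)$.

Theorem B does not follow from Theorem A and (1.1), because the competitor may depend on $N$, be nonsmooth, and be arbitrarily close to a cap. Our threshold $N_0$ is not explicit. The case of small $N$, including Sylvester's case $N=d+1$, remains open.

### Hyperbolic space

The analogue of Theorem A for $\Omega$ fails in $\mathbb H^d$ (Section 7). The functional introduced in [BW23] does satisfy a sharp inequality there.

**Theorem C.** *Let $K\subset\mathbb H^d$ be a convex body of class $C^2_+$, and let $-1\le p<0$, for example $p=-d/(d+2)$. Then $\Omega_p(K)\ge\Omega_p(B_K)$, with equality if and only if $K$ is a ball.*

Throughout, $S=\mathbb S^{d-1}$ carries its surface measure $d\theta$, of total mass $\omega$. Haar measures $d\rho$ are probability measures.

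## 2. Proof of Theorem A

Define
$$\Lambda(K)=\max_{e\in\mathbb S^d}\int_K\big((d+1)(x\cdot e)^2-1\big)\,dx .$$
This is the largest eigenvalue of the matrix $Q(K)=\int_K((d+1)\,x\otimes x-I)\,dx$. It depends continuously on $K$.

**Lemma 1.** *If $K$ is a convex body with $\operatorname{vol}K<\frac12\operatorname{vol}\mathbb S^d$, then $\Lambda(K)\le\Lambda(B_K)$, with equality only for caps. For a cap, the maximum defining $\Lambda$ is attained at its centre.*

*Proof.* Fix $e$ and centre $B_K$ at $e$. Since $K$ lies in a closed hemisphere, the sets $K\cup-K$ and $B_K\cup-B_K$ have equal volume. The second is a superlevel set of $(x\cdot e)^2$. Hence $\int_K(x\cdot e)^2\le\int_{B_K}(x\cdot e)^2$, with equality only if the two sets coincide. In that case $K=\pm B_K$, since $K$ is connected. ∎

**Proposition 2.** *Every proper convex body $K\subset\mathbb S^d$ satisfies*
$$\Omega(K)^{d+1}\le\omega^2\Lambda(K)^{d-1},$$
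*with equality for caps.*

*Proof.* By Gao, Hug and Schneider [GHS] (see also [BW24, Section 2]), there is $e\in\operatorname{int}K$ with two properties. The body $K$ lies in the open hemisphere about $e$, and its gnomonic image $\bar K\subset e^\perp=\mathbb R^d$ has its centroid at the origin.

In this chart, spherical volume has density $W(x)=(1+|x|^2)^{-(d+1)/2}$. Let $\bar H$ and $\nu$ be the Euclidean Gauss curvature and outer unit normal of $\bar K$, and put $h=x\cdot\nu>0$. By [BW16, (4.11) and (4.13)],
$$\Omega(K)=\int_{\partial\bar K}\bar H^{\frac1{d+1}}W^{\frac{d-1}{d+1}}=\int_{\partial\bar K}(\bar Hh^{-d})^{\frac1{d+1}}\;h^{\frac1{d+1}}\;(Wh)^{\frac{d-1}{d+1}}.$$
Hölder's inequality gives
$$\Omega(K)^{d+1}\le\Big(\int_{\partial\bar K}\bar Hh^{-d}\Big)\Big(\int_{\partial\bar K}h\Big)\Big(\int_{\partial\bar K}Wh\Big)^{d-1}.$$

The measure $\bar H\,dA$ is the absolutely continuous part of the Gauss curvature measure of $\bar K$. So the first integral is at most $\int_Sh_{\bar K}^{-d}=d|\bar K^\circ|$, where $h_{\bar K}$ is the support function. The second integral is $d|\bar K|$. Since $\bar K$ is centred, the Blaschke–Santaló inequality bounds their product by $\omega^2$.

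By the divergence theorem, the third integral is
$$\int_{\bar K}\operatorname{div}(Wx)\,dx=\int_{\bar K}\Big(\frac{d+1}{1+|x|^2}-1\Big)W\,dx=\int_K\big((d+1)(x\cdot e)^2-1\big)\,dx\le\Lambda(K).$$
For a cap centred at $e$, every step is an equality. ∎

Lemma 1 and Proposition 2 prove Theorem A for $p=1$.

For $p>1$, let $K^*$ be the polar body. We use the known dual isoperimetric inequality
$$|\partial K^*|\le|\partial B_K^*|.\tag{2.1}$$
For $d=2$ this is an equality, by Gauss–Bonnet. For $d\ge3$ and bodies of class $C^2_+$ it is one of the spherical Alexandrov–Fenchel inequalities; see [BW24, Section 3] or [LWZ]. It extends to all proper bodies by continuity.

The area formula for the Gauss map gives $\int_{\partial K}H\le|\partial K^*|$. Write $\frac p{d+p}=\frac t{d+1}+(1-t)$ with $0<t<1$. By Hölder's inequality,
$$\Omega_p(K)\le\Omega(K)^t\,|\partial K^*|^{1-t}\le\Omega(B_K)^t\,|\partial B_K^*|^{1-t}=\Omega_p(B_K).$$
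Equality forces $\Omega(K)=\Omega(B_K)$, so $K$ is a cap. This proves Theorem A. ∎

**Remark.** Theorem A fails for $0<p<1$. Put $\alpha=p/(d+p)<1/(d+1)$. The Euclidean ellipsoid with semiaxes $1,\dots,1,\varepsilon$ has $\int H^\alpha\ge c\,\varepsilon^{\alpha(d-1)}$. The ball of the same volume gives $C\varepsilon^{(1-\alpha)(d-1)/d}$, which is smaller for small $\varepsilon$. A small copy of this ellipsoid in a gnomonic chart is a spherical counterexample.

## 3. Competitors in Theorem B converge to caps

The proof of Theorem B has three parts.

1. Bodies that do at least as well as a cap are close to a cap (this section).
2. Perturbations of a cap by spherical harmonics of bounded degree are strictly worse (Section 4).
3. A competitor near a cap is, up to a small relative error, such a perturbation (Sections 5 and 6).

Fix $v$, let $B$ be a cap of volume $v$, and put
$$\ell=N^{-1/(d+1)},\qquad \beta=\beta_d\,v^{2/(d+1)}.$$

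Given $e\in\mathbb S^d$, identify $e^\perp$ with $\mathbb R^d$. Give the point $(\theta+ue)/\sqrt{1+u^2}$ the coordinates $(\theta,u)\in S\times\mathbb R$, and call $\theta$ its *direction*. The volume element is $w(u)\,du\,d\theta$, where
$$w(u)=(1+u^2)^{-(d+1)/2},\qquad |(\log w)'|\le\tfrac{d+1}2 .$$

If $e\in\operatorname{int}K$, the cone over $K$ is the epigraph of a sublinear function $f$ on $\mathbb R^d$. Thus $K=\{u\ge f(\theta)\}$, together with $e$. If $(\theta_i,u_i)$ are interior points of $K$ whose directions positively span $\mathbb R^d$, then their convex hull is $\{u\ge g(\theta)\}$, where
$$g(\theta)=\min\Big\{\sum\lambda_iu_i:\ \lambda_i\ge0,\ \sum\lambda_i\theta_i=\theta\Big\}.\tag{3.1}$$
This is concave in $(u_i)$, which is also the mechanism behind Groemer's proof.

**Proposition 3.** *Suppose that $\operatorname{vol}K_N=v$, $F_N(K_N)\ge F_N(B)$ and $K_N\to K$ in the Hausdorff metric, along a sequence $N\to\infty$. Then $K$ is a cap.*

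*Proof.* By the separation theorem, the interior of the cone over $K$ meets its dual cone. So we can choose $e\in\operatorname{int}K$ such that $K=\{u\ge f\}$ with $f\ge0$. For large $N$ we have $K_N=\{u\ge f_N\}$, and $f_N\to f$ uniformly on $S$.

Fix $\varepsilon>0$. Let $\eta$ be a smooth probability density on $SO(d)$ supported near the identity, and write $h^\eta=\int h\circ\rho\;\eta(\rho)\,d\rho$ for a function $h$. Put
$$\tilde f=f^\eta+\varepsilon|\cdot|,\qquad\tilde K=\{u\ge\tilde f\}.$$
The body $\tilde K$ is proper. Since $f_N^\eta\to f^\eta$ in $C^2(S)$, the function $\tilde f-f_N^\eta$ is sublinear for large $N$. If the support of $\eta$ is small enough, then also $|f_N\circ\rho-\tilde f|\le2\varepsilon$ on $S$, for all $\rho\in\operatorname{supp}\eta$ and large $N$.

Describe a point of a body $\{u\ge h\}$ by its direction $\theta$ and its depth $s=u-h(\theta)$. Put $q=\exp(-2(d+1)\varepsilon)$. The bound on $(\log w)'$ gives
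$$\frac{w(f_N(\rho\theta)+s)}{v}\ \ge\ q\,\frac{w(\tilde f(\theta)+s)}{\operatorname{vol}\tilde K}.$$
Hence an $N$-point sample from $\rho^{-1}K_N$ contains a subsample of size $M\sim\mathrm{Bin}(N,q)$ whose pairs $(\theta_i,s_i)$ are distributed like those of a uniform sample from $\tilde K$. Its directions positively span $\mathbb R^d$, except with probability exponentially small in $N$. When they do, define for sublinear $h$
$$D[h](\theta)=\min\sum\lambda_i\big(h(\theta_i)+s_i\big)-h(\theta)\ \ge0,$$
with the minimum taken as in (3.1).

The functional $D$ is concave in $h$, and it does not decrease when a sublinear function is added to $h$. Also, $\Phi_\theta(D)=\int_0^Dw(\tilde f(\theta)+s)\,ds$ is increasing and concave in $D\ge0$, because $\tilde f>0$. For each $\rho\in\operatorname{supp}\eta$,
$$F_N(K_N)=F_N(\rho^{-1}K_N)\le q^{-1/2}\,\mathbb E\int_S\Phi_\theta\big(D[f_N\circ\rho](\theta)\big)\,d\theta+o(\ell^2),$$
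where the expectation is restricted to the spanning event.

Average over $\rho$, and use Jensen's inequality and $D[f_N^\eta]\le D[\tilde f]$. This gives
$$F_N(K_N)\le q^{-1/2}\,\mathbb E\,F_M(\tilde K)+o(\ell^2).$$
Apply (1.1) and Proposition 2 to $\tilde K$, and then let $\varepsilon\to0$. We obtain
$$\limsup\ell^{-2}F_N(K_N)\le\beta\big(\omega^2\Lambda(K)^{d-1}\big)^{1/(d+1)}.$$
On the other hand, $\ell^{-2}F_N(B)\to\beta(\omega^2\Lambda(B)^{d-1})^{1/(d+1)}$. So $\Lambda(K)\ge\Lambda(B)$, and $K$ is a cap by Lemma 1. ∎

## 4. Finite-dimensional perturbations

From now on $B$ is centred at $e$. Positive constants $c,C$ depend only on $d$ and $v$. We write $\|\cdot\|$ for the norm of $L^2(S)$, and $\varphi_k$ for the spherical harmonic component of degree $k$ of $\varphi$.

Put $G(u)=\int_u^\infty w$ and $U=G^{-1}$. In the coordinate $y=G(u)$ the volume element is $dy\,d\theta$. We have $B=\{y\le y_0\}=\{u\ge f_0\}$, where $y_0=v/\omega$ and $f_0>0$. For a small function $\varphi$ of mean zero on $S$, set
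$$K_\varphi=\{y\le y_0+\varphi(\theta)\}=\{u\ge f_\varphi(\theta)\},\qquad f_\varphi=U(y_0+\varphi),$$
and extend $f_\varphi$ homogeneously of degree one. Then $\operatorname{vol}K_\varphi=v$. We abbreviate $F_N(K_\varphi)$ and $\Omega(K_\varphi)$ to $F_N(\varphi)$ and $\Omega(\varphi)$.

**Lemma 4.** *There is $c_0=c_0(d,v)>0$ such that every smooth $\psi$ with $\psi_0=\psi_1=0$ satisfies*
$$\frac{d^2}{dt^2}\Big|_{t=0}\Omega(t\psi)\le-c_0\|\psi\|^2 .$$

*Proof.* The matrix $Q(B)$ is traceless and invariant under rotations about $e$. So $\Lambda(B)>0$ is a simple eigenvalue, with eigenvector $e$. The entries of $Q(K_{t\psi})$ between $e$ and $e^\perp$ are $O(t^2)$, because $\psi_1=0$. Therefore
$$\Lambda(K_{t\psi})=e\cdot Q(K_{t\psi})e+O(t^4)=\int_S\Xi(y_0+t\psi)\,d\theta+O(t^4).$$
Here $\Xi'(y)=(d+1)\cos^2r(y)-1$, where $r(y)$ is the distance to $e$. Thus $\Xi''(y_0)<0$. Now apply Proposition 2, which is an equality at $t=0$. ∎

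**Lemma 5.** *Let $\mathcal P$ be a finite-dimensional space of smooth functions of mean zero. Then $\ell^{-2}F_N(\psi)\to\beta\,\Omega(\psi)$ in $C^2$ on a neighbourhood of $0$ in $\mathcal P$.*

*Proof.* Work in the gnomonic chart. For small $\psi$, the body $\bar K_\psi$ is smooth and positively curved, and it depends smoothly on $\psi$. Choose a smooth vector field $Y$ with $\operatorname{div}Y=W$. The spherical volume of a polytope is the sum of the fluxes of $Y$ through its facets.

For $\xi\in S$ and $t\in\mathbb R$, let $\tau$ be the fraction of the spherical volume of $\bar K_\psi$ that lies in $\{x\cdot\xi\ge t\}$. The affine Blaschke–Petkantschin formula [SW, Theorem 7.2.7] gives
$$\mathbb E\operatorname{vol}P_N(K_\psi)=\binom Nd\int_S\int_{\mathbb R}(1-\tau)^{N-d}J\,dt\,d\xi,$$
$$J=c\int_{(\bar K_\psi\cap\{x\cdot\xi=t\})^d}\Delta^2\;(\bar Y\cdot\xi)\prod_{i=1}^dW(x_i)\,dx_1\cdots dx_d .$$
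Here $\Delta$ is the $(d-1)$-volume of the simplex $[x_1,\dots,x_d]$, and $\bar Y$ is the mean of $Y$ over it. The integrand is smooth, because $\Delta^2$ is a polynomial. Replacing $(\xi,t)$ by $(-\xi,-t)$ changes $(\tau,J)$ into $(1-\tau,-J)$. So it suffices to study the range $\tau\le\frac12$.

Let $x(\xi)$ be the boundary point with outer normal $\xi$, and write $t=x(\xi)\cdot\xi-s^2$. The section is $x(\xi)-s^2\xi+s\Sigma$, where
$$\Sigma=\big\{\zeta\in\xi^\perp:\ s^{-2}\big(f_\psi(x(\xi)-s^2\xi+s\zeta)-1\big)\le0\big\}.$$
The defining function extends smoothly to $s=0$, where it defines an ellipsoid. By the implicit function theorem, $\Sigma$ depends smoothly on $(\psi,\xi,s)$ up to $s=0$. Consequently
$$J=s^{(d-1)(d+2)}J_1,\qquad \tau=s^{d+1}\tau_1,$$
with $J_1$ and $\tau_1$ smooth and $\tau_1>0$. So $s\mapsto\tau^{1/(d+1)}$ is a smooth change of variable. Making it and integrating over $\xi$, we find
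$$\mathbb E\operatorname{vol}P_N(K_\psi)=d\binom Nd\int_0^{1/2}\big[(1-\tau)^{N-d}-\tau^{N-d}\big]\,\tau^{d-1}A\big(\psi,\tau^{1/(d+1)}\big)\,d\tau ,$$
where $A$ is smooth and independent of $N$.

Let $m_j$ be the right-hand side with $A$ replaced by $\tau^{j/(d+1)}$. The beta integral gives $m_0=1+O(e^{-cN})$ and $m_j\sim\gamma_j\ell^j$ with $\gamma_j>0$. Taylor's formula for $A$ in its second variable yields
$$\mathbb E\operatorname{vol}P_N(K_\psi)=A_0(\psi)+A_1(\psi)m_1+A_2(\psi)m_2+O(\ell^3),$$
with the error bounded in $C^2$ as a function of $\psi$. Comparison with (1.1) shows that $A_0=v$, $A_1=0$ and $\gamma_2A_2=-\beta\,\Omega$. ∎

## 5. Nonsmooth perturbations

Fix $\varepsilon_0\le y_0/8$ so small that $\|\varphi\|_\infty\le\varepsilon_0$ implies $f_0/2\le f_\varphi\le2f_0$ on $S$.

Call $\varphi$ *admissible* if it has mean zero, $\|\varphi\|_\infty\le\varepsilon_0$, and $K_\varphi$ is convex. Admissible functions are $C$-Lipschitz, because $f_\varphi$ is sublinear.

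Call an admissible $\psi$ *round* if it is smooth and both $f_\psi-\frac12f_0|\cdot|$ and $2f_0|\cdot|-f_\psi$ are convex. Every smooth function of mean zero with small $C^2$ norm is round.

In this section $N$ is large. For $\chi$ of mean zero, define the $N$-dependent norm
$$\|\chi\|_*^2=\sum_{k\ge1}\min(k,1/\ell)^2\,\|\chi_k\|^2\ \ge\ \|\chi\|^2 .$$

Let $p_k$ be the Gegenbauer polynomial of degree $k$ for $S$, with $p_k(1)=1$. We use the classical expansion
$$p_k(\cos t)=\sum_{j=0}^ka_{kj}\cos jt,\quad a_{kj}\ge0,\quad\sum_ja_{kj}=1,\quad\sum_jj^2a_{kj}=\frac{k(k+d-2)}{d-1}.\tag{5.1}$$
It implies $1-p_k(\cos t)\le C\min(k^2t^2,1)$. Hence, for $\theta,\theta'\in S$,
$$\int_{O(d)}|\chi(\rho\theta)-\chi(\rho\theta')|^2d\rho=\frac2\omega\sum_k\big(1-p_k(\theta\cdot\theta')\big)\|\chi_k\|^2\le C\max(|\theta-\theta'|,\ell)^2\,\|\chi\|_*^2 .\tag{5.2}$$

### 5.1. A coupling

Describe a point of $K_\varphi$ by $(\theta,z)$, where $z=y_0+\varphi(\theta)-y$. The volume element is $dz\,d\theta$. Call a sample point a *layer point* if $z\le y_0/2$, and *marked* if $z\le y_0/8$.

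The law of the set of pairs $(\theta_i,z_i)$ of the layer points is $O(d)$-invariant and does not depend on $\varphi$. We use the same pairs for all admissible $\varphi$.

Marked points have $y\ge3y_0/4$, and points outside the layer have $y<5y_0/8$. Let $\mathcal G$ be the event that every point of $S$ is within $\varepsilon_1$ of the direction of a marked point. Fix $\varepsilon_1>0$ so small that on $\mathcal G$ the hull of the marked points contains $\{y\le5y_0/8\}$, for every admissible $\varphi$. Then $\mathbb P(\mathcal G^c)\le Ce^{-cN}$, and on $\mathcal G$ all vertices of the hull are layer points.

Let $\sigma$ be a set of $d$ layer points with linearly independent directions, and let $\theta=\sum_{i\in\sigma}\lambda_i\theta_i$ with $\lambda_i\ge0$. Put
$$Z_\sigma(\theta;\varphi)=y_0+\varphi(\theta)-\Gamma_\lambda\big((y_0+\varphi(\theta_i)-z_i)_{i\in\sigma}\big),\qquad\Gamma_\lambda(x)=G\Big(\sum\lambda_iU(x_i)\Big).$$
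This is the $z$-coordinate of the simplex $\sigma$ in direction $\theta$. By (3.1), $F_N=M_N+E_N$, where
$$M_N(\varphi)=\mathbb E\Big[1_{\mathcal G}\int_S\min_\sigma Z_\sigma(\theta;\varphi)\,d\theta\Big],\qquad E_N(\varphi)=\mathbb E\big[1_{\mathcal G^c}\,(v-\operatorname{vol}P_N(K_\varphi))\big].$$
Both functionals are $O(d)$-invariant.

**Lemma 6.** *For admissible $\varphi$, $\;|E_N(\varphi)-E_N(0)|\le Ce^{-cN}\|\varphi\|^2$.*

*Proof.* Let $\mu_\varphi$ be the joint law of $(\theta,y)$ and the mark of one sample point. Then $E_N(\varphi)=\int\Psi\,d\mu_\varphi^{\otimes N}$, where the kernel $\Psi$ is symmetric, $O(d)$-invariant and independent of $\varphi$, and $|\Psi|\le C1_{\mathcal G^c}$. Consider
$$I(t)=\int\Psi\,d\big(\mu_0+t(\mu_\varphi-\mu_0)\big)^{\otimes N},\qquad 0\le t\le1.$$
If a sample fails $\mathcal G$, so does every subsample. Also, $\mu_\varphi-\mu_0$ has total variation at most $C\|\varphi\|$. Hence $|I''(t)|\le CN^2e^{-cN}\|\varphi\|^2$.

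Next, $I'(0)=N\int k\,d(\mu_\varphi-\mu_0)$, where $k$ is obtained by integrating out $N-1$ points of $\Psi$ against $\mu_0$. By invariance, $k$ depends only on $y$ and the mark. The volume of a convex hull is Lipschitz in each of its points, so $k$ is $Ce^{-cN}$-Lipschitz in $y$ for $y\ge y_0/2$. Write $k_1$ and $k_0$ for $k$ on marked and unmarked points. Then
$$\int k\,d\mu_\varphi=\frac1v\int_S\Big[\int_0^{7y_0/8+\varphi(\theta)}k_0\,dy+\int_{7y_0/8+\varphi(\theta)}^{y_0+\varphi(\theta)}k_1\,dy\Big]d\theta .$$
The term linear in $\varphi$ vanishes, since $\int\varphi=0$. Hence $|I'(0)|\le CNe^{-cN}\|\varphi\|^2$. ∎

### 5.2. Keeping the facets fixed

Write $\bar\lambda_i=\lambda_i/\sum_j\lambda_j$ and $\mathbf 1=(1,\dots,1)$.

**Lemma 7.** *Let $r\le C$ and $1\le\sum\lambda_i\le1+Cr^2$. Let $x\in[3y_0/8,\,y_0+\varepsilon_0]^d$ satisfy $|x_i-x_j|\le Cr$ for all $i,j$. Then for every vector $q=q_0\mathbf 1+q'$,*
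$$\Big|D\Gamma_\lambda(x)q-\sum\bar\lambda_iq_i\Big|\le C\big(r^2|q_0|+r|q'|\big),\qquad|D^2\Gamma_\lambda(x)(q,q)|\le C\big(r^2q_0^2+|q'|^2\big).$$

*Proof.* We have $\Gamma_\lambda-\Gamma_{\bar\lambda}=O(r^2)$ in $C^2$. The smooth function $\Gamma_{\bar\lambda}(x)-\sum\bar\lambda_ix_i$ vanishes on the diagonal together with its gradient. The same is therefore true of its first two derivatives in the direction $\mathbf 1$. So at $x$ these three functions are $O(r^2)$ and their gradients are $O(r)$. Both bounds follow. ∎

On $\mathcal G$, let $\sigma_\psi(\theta)$ be the set $\sigma$ that minimizes $Z_\sigma(\theta;\psi)$. It is the facet of $P_N(K_\psi)$ in direction $\theta$, and almost surely it is unique for almost every $\theta$. Put
$$M_N(\varphi\mid\psi)=\mathbb E\Big[1_{\mathcal G}\int_SZ_{\sigma_\psi(\theta)}(\theta;\varphi)\,d\theta\Big]\ \ge\ M_N(\varphi).$$

**Lemma 8.** *For each round $\psi$ there is a continuous linear functional $T_\psi$ on $C(S)$ such that, for all admissible $\varphi$,*
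$$M_N(\varphi\mid\psi)\le M_N(\psi)+T_\psi(\varphi-\psi)+C\ell^2\|\varphi-\psi\|_*^2 .$$
*Moreover, $T_0$ vanishes on functions of mean zero.*

*Proof.* **An invariant radius.** Put $\operatorname{Box}(\theta,r)=\{(\theta',z):|\theta'-\theta|\le r,\ z\le r^2\}$. The constants $r_1$, $\kappa$ and $C_1$ are fixed below, with $\kappa^2r_1^2\le y_0/2$.

Let $R(\theta)$ be the supremum of $\ell$ and of all $r\le r_1$ for which some $\operatorname{Box}(\theta',\kappa r)$ with $|\theta'-\theta|\le r$ contains no sample point. Let $\mathcal N(\theta)$ be the set of layer points in $\operatorname{Box}(\theta,C_1R(\theta))$. These definitions are $O(d)$-equivariant and do not involve $\psi$.

If $\ell\le r<R(\theta)\le2r$, then one of at most $C$ deterministic boxes of size $\kappa r/2$ is empty. This has probability at most $C\exp(-c(r/\ell)^{d+1})$. Summing over dyadic $r$, and using Cauchy–Schwarz for the binomial counts, gives
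$$\mathbb E\big[R(\theta)^2(1+\#\mathcal N(\theta))\big]\le C\ell^2 .\tag{5.3}$$

**Locality of facets.** We claim that $\sigma_\psi(\theta)\subset\mathcal N(\theta)$ on $\mathcal G$. Write $f=f_\psi$, and let $u=b(\theta')$ be the equation of the facet, with $b$ linear. No sample point satisfies $u<b$.

Let $h=\max_S(b-f)\ge0$ be attained at $\theta^*$. On $\mathcal G$ we have $h\le h_1:=U(5y_0/8)$. By Lagrange's condition, $b$ has gradient $\nabla f(\theta^*)+h\theta^*$. With $t=\frac12|\theta'-\theta^*|^2$, roundness therefore gives
$$h-(h+2f_0)t\ \le\ (b-f)(\theta')\ \le\ h-\tfrac12f_0t .$$
Put $r=2\sqrt{h/f_0}$ and $r_1=2\sqrt{h_1/f_0}$. We have $b\ge f$ at $\theta$ and at the directions of the vertices of the facet. By the upper bound, all these directions lie within $r$ of $\theta^*$. The vertices also have $z_i\le h$.

By the lower bound, $\operatorname{Box}(\theta^*,\kappa r)\subset\{u<b\}$ if $\kappa$ is small enough. So this box is empty, and $r\le R(\theta)$. The claim follows for large $C_1$.

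**Taylor expansion.** The coefficients of $\theta$ in this facet satisfy $\sum\lambda_iu_i=b(\theta)\le C$, so $\sum\lambda_i\le C$. Hence
$$0\le\sum\lambda_i-1=\tfrac12\sum\lambda_i|\theta_i-\theta|^2\le CR(\theta)^2 .$$
Put $\chi=\varphi-\psi$ and expand $Z_{\sigma_\psi(\theta)}(\theta;\psi+t\chi)$ in $t\in[0,1]$. The first-order term defines $T_\psi(\chi)$. The functions $\psi+t\chi$ are uniformly Lipschitz, so Lemma 7 applies with $r=R(\theta)$ and $q_0=\chi(\theta)$. The total remainder is thus at most
$$C\,\mathbb E\int_S\Big(R(\theta)^2\chi(\theta)^2+\sum_{i\in\mathcal N(\theta)}|\chi(\theta_i)-\chi(\theta)|^2\Big)d\theta .$$
This expression does not change when $\chi$ is replaced by $\chi\circ\rho$. Averaging over $\rho\in O(d)$ and using (5.2) and (5.3), we bound it by $C\ell^2\|\chi\|_*^2$.

Finally, $T_0$ is $O(d)$-invariant, so it is a multiple of the integral over $S$. ∎

### 5.3. The gain from changing facets

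Let $\Theta(t)=\sqrt{1+t^2}-1$. This function is convex and comparable to $\min(|t|,t^2)$. It satisfies
$$\Theta(s+t)\le2\Theta(s)+t^2,\qquad st\le Ms^2+M^{-1}\Theta(t)\quad\text{if } M>0,\ M|s|\le1 .\tag{5.4}$$
The second inequality holds because the Legendre transform of $\Theta$ is $1-\sqrt{1-s^2}\le s^2$ on $[-1,1]$.

**Lemma 9.** *There is an operator $L\varphi=\sum_kL_k\varphi_k$, depending on $N$, with $L_k\ge c\min(k,1/\ell)^2$, such that all admissible $\varphi$ satisfy*
$$\int_S\Theta(L\varphi)\,d\theta\le C\ell^{-2}\big(M_N(\varphi\mid0)-M_N(\varphi)\big)+C\|\varphi\|_*^2 .$$

*Proof.* We count local configurations in which one point lies almost on a facet. Similar configurations are used in lower bounds for variances [Re].

**Patterns.** Sample points $(\theta_0,z_0),\dots,(\theta_d,z_d)$ form a *pattern* if the following hold, with $\sigma=\{1,\dots,d\}$.

1. For some regular simplex $\nu_1,\dots,\nu_d$ inscribed in the unit sphere of $\theta_0^\perp$, we have $|\theta_i-\theta_0-\ell\nu_i|\le\kappa_1\ell$ and $z_i\le\ell^2$ for all $i\in\sigma$.
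2. $|z_0-a|\le\kappa_1\ell^2$, where $a=Z_\sigma(\theta_0;0)$.
3. No other sample point lies in $\operatorname{Box}(\theta_0,C_2\ell)$.

Here $\kappa_1$ is small and $C_2$ is large. Condition 1 gives $\theta_0=\sum_{i\in\sigma}\lambda_i\theta_i$, with $\lambda_i\ge c$ and $c\ell^2\le\sum\lambda_i-1\le C\ell^2$. Hence $c\ell^2\le a\le C\ell^2$, and we may assume $a>\kappa_1\ell^2$.

Let $\Sigma\subset S$ be the spherical simplex spanned by $\theta_1,\dots,\theta_d$. By condition 3, different patterns have disjoint simplices $\Sigma$, apart from permutations of $1,\dots,d$.

Let $\sigma^j$ be $\sigma$ with $j$ replaced by $0$. Take $\varphi=0$, and let $b$ be the linear function interpolating the values $u_i=f_0+O(\ell^2)$ on $\sigma$ or on some $\sigma^j$. These simplices are uniformly nondegenerate at scale $\ell$, so
$$b(\theta)-f_0=-\tfrac12f_0|\theta-\theta_0|^2+O\big(\ell^2+\ell|\theta-\theta_0|\big).$$
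Thus $\{f_0\le u\le b\}\subset\operatorname{Box}(\theta_0,C_2\ell)$ for large $C_2$. It follows that, over $\Sigma$, the polytope $P_N(B)$ has the single facet $\sigma$ if $z_0>a$, and the facets $\sigma^1,\dots,\sigma^d$ if $z_0<a$.

**The gain from one pattern.** Put $\Delta=Z_\sigma(\theta_0;\varphi)-a$. Suppose $\theta\in\Sigma$ lies in the cone of $\sigma^j$, and let $\alpha(\theta)$ be its coefficient at $\theta_0$. The linear interpolants of the $u_i$ on $\sigma$ and on $\sigma^j$ differ at $\theta$ by $\alpha(\theta)$ times their difference at $\theta_0$. Since $c\le|G'|\le1$ on the relevant range,
$$Z_\sigma(\theta;\varphi)-Z_{\sigma^j}(\theta;\varphi)=m\,\alpha(\theta)\,(a+\Delta-z_0)\quad\text{for some } m\ge c.$$
Also $\int_\Sigma\alpha\ge c\ell^{d-1}$. So the integral over $\Sigma$ of $Z_{\sigma_0(\theta)}(\theta;\varphi)-\min_{\sigma'}Z_{\sigma'}(\theta;\varphi)$ is at least
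$$c\ell^{d-1}(a+\Delta-z_0)_+\ \text{ if }z_0>a,\qquad c\ell^{d-1}(z_0-a-\Delta)_+\ \text{ if }z_0<a .$$
Integrating over $z_0$ in the range of condition 2 gives at least
$$c\ell^{d-1}\int_0^{\kappa_1\ell^2}(|\Delta|-t)_+\,dt\ \ge\ c\,\ell^{d+3}\,\Theta(\Delta/\ell^2).$$

**Summing over patterns.** For given $\theta_0$, the $d$-tuples satisfying condition 1 form a set of measure comparable to $N^{-d}$. Let $\mathbb E'$ denote the uniform average over this set. The other $N-d-1$ points avoid the box and satisfy $\mathcal G$ with probability at least $(1-C/N)^N-Ce^{-cN}\ge c$. There are at least $cN^{d+1}$ choices of indices, and $N\ell^{d+3}=\ell^2$. Therefore
$$M_N(\varphi\mid0)-M_N(\varphi)\ge c\ell^2\int_S\mathbb E'\,\Theta(\Delta/\ell^2)\,d\theta_0 .\tag{5.5}$$

By the first bound in Lemma 7,
$$\Delta=\varphi(\theta_0)-\sum\bar\lambda_i\varphi(\theta_i)+\ell^2\mathcal E,\qquad|\mathcal E|\le C|\varphi(\theta_0)|+C\ell^{-1}\sum|\varphi(\theta_i)-\varphi(\theta_0)| .$$
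By invariance and (5.2), $\int_S\mathbb E'\mathcal E^2\,d\theta_0\le C\|\varphi\|_*^2$. Define
$$L\varphi(\theta_0)=\ell^{-2}\,\mathbb E'\Big[\varphi(\theta_0)-\sum\bar\lambda_i\varphi(\theta_i)\Big].$$
The asserted inequality now follows from Jensen's inequality, (5.4) and (5.5).

**The multipliers.** By the Funk–Hecke formula,
$$L_k=\ell^{-2}\int\big(1-p_k(\cos t)\big)\,d\pi(t),$$
where $\pi$ is the law of the angle between $\theta_0$ and $\theta_i$, with $i$ chosen with probability $\bar\lambda_i$. This law is supported in $[\ell/2,2\ell]$ and has density at most $C/\ell$. So for $j\le k$,
$$\int(1-\cos jt)\,d\pi(t)\ge c\min(j^2\ell^2,1)\ge c\,\frac{j^2}{k^2}\min(k^2\ell^2,1).$$
Summing with the weights in (5.1) gives $L_k\ge c\min(k,1/\ell)^2$. ∎

## 6. Proof of Theorem B

Suppose the theorem fails. Then along a sequence $N\to\infty$ there are convex bodies $K_N$ of volume $v$ that are not caps and satisfy $F_N(K_N)\ge F_N(B)$.

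Rotate them so that $\int_{K_N}x\,dx$ is a positive multiple of $e$. By compactness and Proposition 3, $K_N\to B$. So for large $N$ we have $K_N=K_\varphi$, where $\varphi$ is admissible and depends on $N$, and
$$\|\varphi\|_\infty\to0,\qquad\delta:=\|\varphi\|>0 .$$
The normalization says that $\int_S\theta\int_0^{y_0+\varphi(\theta)}\sin r(y)\,dy\,d\theta=0$, where $r(y)$ is the distance to $e$. Expanding in $\varphi$ gives
$$\|\varphi_1\|\le C\delta^2 .\tag{6.1}$$

**Step 1: the high frequencies are small.** Lemma 6 and our assumption give $M_N(\varphi)\ge M_N(0)-Ce^{-cN}\delta^2$. Lemma 8 gives $M_N(\varphi\mid0)\le M_N(0)+C\ell^2\|\varphi\|_*^2$. So by Lemma 9,
$$\int_S\Theta(L\varphi)\le C\|\varphi\|_*^2 .$$

Fix $j\ge0$ and $M>0$, and put $\varphi_{>j}=\varphi-\sum_{k\le j}\varphi_k$. Then $\|\varphi_{>j}\|_\infty\to0$. For large $N$, (5.4) therefore gives
$$c\|\varphi_{>j}\|_*^2\le\int_S\varphi_{>j}\,L\varphi\le M\|\varphi_{>j}\|^2+\frac CM\|\varphi\|_*^2 .\tag{6.2}$$
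Taking $j=0$ and $M$ a large constant shows that $\|\varphi\|_*\le C\delta$.

For $1\le j\le1/\ell$ we have $\|\varphi_{>j}\|\le j^{-1}\|\varphi_{>j}\|_*$. Taking $M=cj^2/2$ in (6.2), we get
$$\|\varphi_{>j}\|_*\le C\delta/j\qquad\text{for each fixed } j\ge1\text{ and all large }N.\tag{6.3}$$

**Step 2: smoothing.** Fix $0<\varepsilon<\frac14$. By (6.3), for $\rho\in O(d)$,
$$\|\varphi\circ\rho-\varphi\|_*\le\big(C/j+C_j|\rho-I|\big)\,\delta ,$$
where $C_j$ depends on $j$ but not on $N$. Let $\eta$ be the probability density on $O(d)$ proportional to $(d+\operatorname{tr}\rho)^n$. It concentrates at the identity as $n\to\infty$. So we can fix first $j$ and then $n$ such that, for all large $N$,
$$\int\|\varphi\circ\rho-\varphi\|_*^2\,\eta(\rho)\,d\rho\le\varepsilon\delta^2 .$$
Put $\psi=\int\varphi\circ\rho\;\eta(\rho)\,d\rho$. Since $\|\cdot\|_*$ is a Hilbert norm,
$$\|\psi-\varphi\|_*^2+\int\|\varphi\circ\rho-\psi\|_*^2\,\eta(\rho)\,d\rho\le\varepsilon\delta^2 .\tag{6.4}$$

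The density $\eta$ is a polynomial in the entries of $\rho$. Hence $\psi$ lies in a fixed finite-dimensional $O(d)$-invariant space $\mathcal P$ of smooth functions of mean zero. Since $\|\psi\|\le\delta\to0$, the function $\psi$ is round for large $N$.

Apply Lemma 8 to $\varphi\circ\rho$ and $\psi$, use $M_N(\varphi\circ\rho)=M_N(\varphi)$, and average against $\eta$. The linear term averages to zero, so (6.4) gives $M_N(\varphi)\le M_N(\psi)+C\varepsilon\ell^2\delta^2$. Together with Lemma 6, this yields, for large $N$,
$$F_N(\varphi)\le F_N(\psi)+C\varepsilon\ell^2\delta^2 .\tag{6.5}$$
The constant $C$ does not depend on $\varepsilon$ or $\mathcal P$.

**Step 3: conclusion.** The differential of $F_N|_{\mathcal P}$ at $0$ is $O(d)$-invariant, so it vanishes. By (6.1) and (6.4), $\|\psi_1\|\le C\delta^2$ and $\|\psi\|\ge\delta/2$. Taylor's formula and Lemmas 4 and 5 now give
$$F_N(\psi)-F_N(0)=\tfrac12\beta\ell^2\big(D^2\Omega(0)(\psi,\psi)+o(\delta^2)\big)\le-\big(\tfrac18\beta c_0-o(1)\big)\ell^2\delta^2 .$$
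Choose $\varepsilon$ so that $C\varepsilon<\frac1{16}\beta c_0$ in (6.5). Then $F_N(\varphi)<F_N(0)$ for large $N$, which is a contradiction. This proves Theorem B. ∎

## 7. Hyperbolic space

*Proof of Theorem C.* We use a weighted version of the volume estimate of Heintze and Karcher [HK]. Put
$$\gamma=-\frac{(d-1)p}{d+p}\in(0,1],\qquad k=H^{1/(d-1)},\qquad\phi(t)=\frac{\tanh^{\gamma-1}t}{\cosh^{d+1}t}.$$
Then $\Omega_p(K)=\int_{\partial K}k^{-\gamma}$, and $\phi$ is strictly decreasing. Define
$$I(K)=\int_K\phi(\operatorname{dist}(x,\partial K))\,dx .$$

Let $\kappa_i$ be the principal curvatures of $\partial K$. The inward normal exponential map has Jacobian $\prod_i(\cosh t-\kappa_i\sinh t)$, and all factors are nonnegative up to the cut distance. Two applications of the inequality of arithmetic and geometric means bound this Jacobian by $(\cosh t-k\sinh t)_+^{d-1}$. Substituting $s=\tanh t$, we get
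$$I(K)\le\int_{\partial K}\int_0^{1/k}s^{\gamma-1}(1-ks)^{d-1}\,ds\,dA=\mathrm B(\gamma,d)\,\Omega_p(K),$$
where $\mathrm B$ is the beta function. Equality holds for balls.

It remains to show that $I(K)\ge I(B_K)$. Let $r$ be the radius of $B_K$, and put $K^t=\{x\in K:\operatorname{dist}(x,\partial K)>t\}$. The $t$-neighbourhood of $K^t$ lies in $K$. By the hyperbolic isoperimetric inequality for neighbourhoods, $\operatorname{vol}K^t\le\operatorname{vol}(B_K)^t$ for all $t>0$. Since the volumes of $K$ and $B_K$ agree and $\phi$ is decreasing, $I(K)\ge I(B_K)$.

If equality holds, then $\operatorname{vol}K^t=\operatorname{vol}(B_K)^t$ for almost all $t$. So $K$ contains a ball of radius $r$, and therefore equals that ball. ∎

**Remark.** The floating area is unbounded at fixed volume in $\mathbb H^d$. Take the $\varepsilon$-neighbourhood of a segment whose length, of order $\varepsilon^{1-d}$, keeps the volume fixed. The cylindrical part of its boundary has area of order $\varepsilon^{-1}$ and curvature $H=\coth^{d-3}\varepsilon$. Hence $\Omega\ge c\,\varepsilon^{-2(d-1)/(d+1)}\to\infty$.
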